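\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\La}{\Lambda}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\msh}{\mu\mathrm{sh}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{ques}{Question}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\title[Cobordisms of conormal tori and clean intersections]{Lagrangian cobordisms of conormal tori and the knot type of clean intersections}
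\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Hamiltonian deformation of the conormal bundle of a knot $K$ meets the zero section of $T^*\R^3$ cleanly along a knot $K'$. We prove that $K'$ is isotopic to $K$ whenever $K$ is fibered, alternating or positive. For arbitrary $K$, we prove that $K'$ is a core of the deformed conormal bundle, and that its group is the quotient of the group of $K$ by an acyclic subgroup. In particular the Alexander module cannot change. More generally, every connected exact Lagrangian cobordism of Maslov class zero between conormal tori is a concordance and induces such a quotient map. The proofs use the multiplicative form of the Ekholm--Seidel isomorphism, with coefficients in local systems. We do not decide whether $K'$ is isotopic to $K$ for every knot $K$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
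Let $K\subset\R^3\subset S^3$ be an oriented knot. Its \textit{conormal bundle} $L_K\subset T^*\R^3$ consists of the covectors based on $K$ which vanish on $TK$. It is an exact Lagrangian copy of $S^1\times\R^2$, and its intersection with the unit cotangent bundle $U^*\R^3$ is a Legendrian torus $\La_K$, the \textit{conormal torus}. We write $N_K$ for a closed tubular neighborhood of $K$, $X_K$ for the exterior of $K$ in $S^3$, and $\pi_K=\pi_1(X_K)$ for the knot group. The meridian and the Seifert longitude are denoted $m$ and $l$.

Two submanifolds intersect \textit{cleanly} if their intersection is a submanifold whose tangent spaces are the intersections of their tangent spaces. For instance, $L_K$ meets the zero section cleanly along $K$. Smith asked whether a Hamiltonian isotopy can change the knot type of a circle of clean intersection between two $3$-dimensional Lagrangians (see \cite{GP,AL}). For conormal bundles, the problem was taken up by Okamoto \cite{O1} in the following form.

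\begin{ques}
Let $\varphi$ be a compactly supported Hamiltonian diffeomorphism of $T^*\R^3$ such that $\varphi(L_K)$ meets $\R^3$ cleanly along a knot $K'$. Does $K'$ have the same knot type as $K$?
\end{ques}

The circle $K'$ lies in two Lagrangians, so there are two knot types to consider: one in $\R^3$ and one in the solid torus $\varphi(L_K)$. The Floer homology of the pair is the homology of a circle for every knot, so it does not answer the question.

Okamoto proved that $K'$ is trivial if $K$ is trivial \cite{O1}, and Asplund and Li proved an analogous statement for a pair of Lagrangian spheres \cite{AL}. Okamoto also showed that $K'$ is non-trivial when $K$ has a $(2,q)$-torus knot or the figure-eight knot as a summand \cite{O2}. Asano and Okamoto \cite[Theorem 1.7]{AO} used sheaves to construct an epimorphism $\pi_K\to\pi_{K'}$ preserving meridian and longitude, and they answered the question for the $(2,q)$-torus knots and the figure-eight knot. To our knowledge, these are the strongest results available. An epimorphism alone never prevents a knot from being untied, since every knot group maps onto $\Z$.

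As observed in \cite{O1}, removing $K'$ from $\varphi(L_K)$ leads to a Lagrangian cobordism. We identify the symplectization $\R\times U^*\R^3$ with the complement of the zero section in $T^*\R^3$.

\begin{defi}
An \textit{exact Lagrangian cobordism} from $\La_{K^-}$ to $\La_{K^+}$ is a properly embedded exact Lagrangian $\Sigma\subset\R\times U^*\R^3$ which, for some $T>0$, is the union of $(-\infty,-T]\times\La_{K^-}$, a compact part $\Sb\subset[-T,T]\times U^*\R^3$, and $[T,\infty)\times\La_{K^+}$. It is a \textit{concordance} if $\Sb$ is diffeomorphic to $T^2\times[0,1]$.
\end{defi}

For concordances, epimorphisms of knot groups were recently obtained in \cite{Conc}, from the enhanced knot contact homology of Ekholm, Ng and Shende \cite{ENS}.

\subsection{Results}
A group $N$ is \textit{acyclic} if $H_n(N;\Z)=0$ for all $n\geq1$. In particular, an acyclic group is perfect. Our main result is the following.

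\begin{teo}\label{main}
Let $K\subset\R^3$ be an oriented knot, and let $\varphi$ be a compactly supported Hamiltonian diffeomorphism of $T^*\R^3$ such that $\varphi(L_K)$ meets $\R^3$ cleanly along a knot $K'$. Then $K'$ has an orientation for which the following hold.
\begin{enumerate}
\item Inside $\varphi(L_K)$, the knot $K'$ is isotopic to the core $\varphi(K)$.
\item There is an epimorphism $\pi_K\to\pi_{K'}$ with acyclic kernel which preserves meridian and longitude. In particular, $K$ and $K'$ have isomorphic Alexander modules.
\item If $K$ is fibered, alternating or positive, or is a connected sum of such knots, then $K'$ is isotopic to $K$ in $\R^3$ as an oriented knot.
\end{enumerate}
\end{teo}

Part (1) answers the question in $\varphi(L_K)$ for all knots. In $\R^3$ our answer is not complete. It covers every knot whose group has no non-trivial perfect subgroup, a class which contains the knots of part (3). For the other knots we only have the restriction in part (2). For example, a knot can be untied only if its Alexander polynomial is $1$, but we do not exclude that such a knot can be untied (see Section \ref{examples}).

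Theorem \ref{main} is deduced from three results on cobordisms, which make no reference to a Hamiltonian isotopy. The first determines their topology.

\begin{teo}\label{topology}
Every connected exact Lagrangian cobordism from $\La_{K^-}$ to $\La_{K^+}$ with vanishing Maslov class is a concordance.
\end{teo}

\begin{teo}\label{acyclic}
Suppose that there is a Lagrangian concordance from $\La_{K^-}$ to $\La_{K^+}$. After possibly reversing the orientation of $K^-$, there is an epimorphism $f\colon\pi_{K^+}\to\pi_{K^-}$ which preserves meridian and longitude and whose kernel is acyclic.
\end{teo}

The new point in Theorem \ref{acyclic} is the statement about the kernel. A perfect subgroup lies in every term of the derived series, so we obtain:

\begin{coro}\label{alexander}
The map $f$ induces isomorphisms $\pi_{K^+}/\pi_{K^+}^{(n)}\simeq\pi_{K^-}/\pi_{K^-}^{(n)}$ for all $n$. In particular, $K^-$ and $K^+$ have the same Alexander module and the same Alexander polynomial.
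\end{coro}

A Seifert surface $S$ is \textit{free} if $\pi_1(S^3\setminus S)$ is a free group. By $\deg\Delta_K$ we mean the breadth of the Alexander polynomial.

\begin{teo}\label{rigid}
Suppose that $K^+$ has a free Seifert surface of genus $\frac12\deg\Delta_{K^+}$, or more generally that $\pi_{K^+}$ has no non-trivial perfect subgroup. If there is a cobordism as in Theorem \ref{topology} from $\La_{K^-}$ to $\La_{K^+}$, then $K^-$, oriented as in Theorem \ref{acyclic}, is isotopic to $K^+$.
\end{teo}

The idea behind these results comes from Legout's work \cite{Le}, which builds on the Floer theory of Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG}. Legout showed that the quasi-isomorphism from the Floer complex of a cobordism to the contact cohomology of its positive end respects products, and proposed to view it as a fully faithful functor. We apply this principle to the two objects obtained by capping the negative end of $\Sigma$, either with the solid torus $N_{K^-}$ or with the exterior $X_{K^-}$, and we let their local systems vary. The morphisms between the two objects control the topology of $\Sigma$. The morphisms of the second object with itself control the kernel of $f$.

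We need local systems of infinite rank, which are not treated in \cite{Le}. We therefore work with the sheaf-theoretic form of the fully faithful functor, due to Li \cite{Li} and based on work of Nadler and Shende \cite{NS}. Two further ideas are borrowed. Sheaves extended by zero from the knot complement are recognized by orthogonality, as in \cite{Sh}. A group homomorphism is extracted from the units of a group ring, as in \cite{Sh,ENS}.

Sections \ref{groups} and \ref{sheaves} collect the results on $3$-manifolds and on sheaves that we use. We prove Theorem \ref{topology} in Section \ref{sectop} and Theorem \ref{acyclic} in Section \ref{secacy}. Section \ref{secrig} contains the proofs of Theorems \ref{rigid} and \ref{main}. In Section \ref{examples} we give examples and describe what remains open.

\section{Knot groups and 3-manifolds}\label{groups}

We use the following classical results.

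\begin{enumerate}
\item[(T1)] Knot groups are locally indicable \cite{HSh}. This has two consequences. For a field $\kk$, every unit of $\kk[\pi_K]$ has the form $cg$ with $c\in\kk^\times$ and $g\in\pi_K$ \cite{Hi}. For a prime $p$, a homomorphism of free $\F_p[\pi_K]$-modules is injective if it becomes injective after tensoring with the trivial module $\F_p$ \cite{HSc}.
\item[(T2)] The exterior $X_K$ is aspherical and has the homotopy type of a finite $2$-complex. If an isomorphism of knot groups preserves meridian and longitude, then the oriented knots are isotopic \cite{Wa}.
\item[(T3)] The fundamental group of a compact $3$-manifold is residually finite. Let $W$ be a compact connected orientable $3$-manifold. If $\partial W$ is a torus and $\pi_1(W)\simeq\Z$, then $W$ is a solid torus. If $\partial W$ consists of two tori and the inclusion of one of them is an isomorphism on $\pi_1$, then $W\simeq T^2\times[0,1]$. These statements use geometrization; see \cite{He,AFW}.
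\item[(T4)] Let $C$ be a knot in a solid torus, not contained in a ball. If a non-trivial Dehn surgery on $C$ gives a solid torus, then $C$ is a $0$- or $1$-bridge braid \cite[Theorem 1.1]{Ga}. In particular, if $C$ has winding number $\pm1$, it is isotopic to the core.
\item[(T5)] Let $A\to B$ be a group homomorphism which is bijective on $H_1(-;\Q)$ and surjective on $H_2(-;\Q)$. Then it is injective modulo each term of the rational lower central series \cite[Theorem 7.3]{St}. Free groups are residually torsion-free nilpotent. Hence, if $A$ is free, no non-trivial element of $A$ maps into the intersection $\gamma_\omega(B)$ of the lower central series of $B$.
\end{enumerate}

\section{Sheaves and Lagrangian cobordisms}\label{sheaves}

\subsection{Microsheaves}
Let $\kk$ be a field. A \textit{sheaf} is an object of the unbounded derived dg category of sheaves of $\kk$-vector spaces, with no finiteness condition, and $\Hom$ denotes the complex of morphisms. We write $\Loc(W)$ for the category of locally constant sheaves on $W$. A \textit{local system} is an object of $\Loc(W)$ concentrated in degree $0$.

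For a Legendrian $\La\subset U^*M$, let $\Sh_\La(M)$ be the category of sheaves whose microsupport lies in the union of the zero section and the cone over $\La$ \cite{KS}. If $W$ is a connected Legendrian in $U^*M$ or a connected exact Lagrangian in $T^*M$, let $\msh(W)$ be the category of microsheaves on $W$. It is the category of global sections of a locally constant stack, and it has the following standard properties (see \cite[Section 7.5]{KS} and \cite{Gu}).

\begin{enumerate}
\item[(M1)] A simple microsheaf $\Lc$ on $W$ gives an equivalence $\Loc(W)\to\msh(W)$, $E\mapsto\Lc\otimes E$. Two simple microsheaves differ by a shift and a local system of rank one.
\item[(M2)] If the Maslov class of $W$ vanishes, a simple microsheaf exists over $\F_2$.
\item[(M3)] A simple microsheaf determines a Maslov potential on $W$. When $M$ is oriented, the parity of this potential orients $W$. The orientation is unchanged by tensoring with a local system of rank one, and it is natural under orientation-preserving local diffeomorphisms of $M$.
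\end{enumerate}

\subsection{Sheaves along a knot}
We take $M=S^3=\R^3\cup\{\infty\}$ and set $\Sh_K=\Sh_{\La_K}(S^3)$. This is the category of sheaves which are locally constant on $K$ and on its complement. Let $i\colon K\to S^3$ and $j\colon S^3\setminus K\to S^3$ be the inclusions, and let $p\colon\La_K\to K$ be the projection. We identify $\Loc(S^3\setminus K)$ with $\Loc(X_K)$, and $\La_K$ with $\partial N_K=\partial X_K$ by $(x,\xi)\mapsto x-\epsilon\xi$.

The sheaf $i_*\kk$ defines a simple microsheaf $\Lc_K$ on $\La_K$. Under (M1), microlocalization becomes Sato's functor $\mu\colon\Sh_K\to\Loc(\La_K)$. It fits in a natural exact triangle
\begin{equation}\label{triangle}
\mu(F)\longrightarrow p^*i^*F\longrightarrow F|_{\partial X_K}\longrightarrow\mu(F)[1].
\end{equation}
In particular, for $Z\in\Loc(K)$ and $V\in\Loc(X_K)$,
\begin{equation}\label{mu}
\mu(i_*Z)=p^*Z,\qquad\mu(j_!V)=V|_{\partial X_K}[-1].
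\end{equation}

\subsection{The cobordism functor}

\begin{teo}[Li \cite{Li}, after Nadler--Shende \cite{NS}]\label{functor}
Let $M$ be a closed manifold and let $\Sigma\subset\R\times U^*M$ be an exact Lagrangian cobordism between closed connected Legendrians $\La^-$ and $\La^+$. There is a fully faithful exact $\kk$-linear functor
$$\Phi\colon\Sh_{\La^-}(M)\times_{\msh(\La^-)}\msh(\Sigma)\longrightarrow\Sh_{\La^+}(M)$$
with the following properties, naturally in the object $(F,E)$.
\begin{enumerate}
\item The microlocalization of $\Phi(F,E)$ along $\La^+$ is $E|_{\La^+}$.
\item If $x\in M$ is outside the closure of the projection of $\Sigma$, then $\Phi(F,E)_x\simeq F_x$.
\end{enumerate}
\end{teo}

Properties (1) and (2) are both instances of the locality of the construction, which we recall. The source of $\Phi$ is the category of microsheaves on the singular Lagrangian $M\cup\Sigma\subset T^*M$. Contracting the fibers moves this Lagrangian in a family which converges to the union of $M$ and the cone over $\La^+$. The functor $\Phi$ takes microlocal nearby cycles along this family. Nearby cycles commute with restriction to open subsets, and they are the identity for a constant family. Here the family is constant where the covector is large, which gives (1), and over a neighborhood of $x$, which gives (2).

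\begin{rem}
For $\La^-=\emptyset$, $F=0$ and $E$ simple, full faithfulness identifies the endomorphism ring of $\Phi(0,E)$ with the cohomology ring of $\Sigma$. This is the unital counterpart of the multiplicative Ekholm--Seidel isomorphism \cite[Corollary 1]{Le}.
\end{rem}

\subsection{Two families of objects}\label{families}
From now on, $\Sigma$ is a connected exact Lagrangian cobordism with vanishing Maslov class from $\La^-=\La_{K^-}$ to $\La^+=\La_{K^+}$. In particular $\Sigma$ is orientable. We write $N^\pm$, $X^\pm$, $\pi^\pm$, $m^\pm$, $l^\pm$ for the objects attached to $K^\pm$.

\begin{defi}
A field $\kk$ is \textit{admissible} for $\Sigma$ if it is algebraically closed and $\Lc_{K^-}$ extends to a simple microsheaf $\Lc$ on $\Sigma$.
\end{defi}

The field $\overline{\F}_2$ is always admissible. This follows from (M1) and (M2) by extension of scalars, because local systems of rank one over $\F_2$ are trivial. If $\Sigma$ is a concordance, then restriction from $\msh(\Sigma)$ to $\msh(\La^-)$ is an equivalence, so $\C$ is also admissible.

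Fix an admissible field and an extension $\Lc$. By (M1) we have $\Lc|_{\La^+}\simeq\Lc_{K^+}\otimes\chi[d]$, for a local system $\chi$ of rank one and an integer $d$. The source of $\Phi$ becomes
$$\Cc=\Sh_{K^-}\times_{\Loc(\La^-)}\Loc(\Sb).$$
The projection of $\Sigma$ lies in a compact subset of $\R^3$, so Theorem \ref{functor} gives
\begin{equation}\label{properties}
\mu\big(\Phi(F,E)\big)\simeq E|_{\La^+}\otimes\chi[d],\qquad\Phi(F,E)_\infty\simeq F_\infty.
\end{equation}

We cap the negative end of $\Sb$ in two ways:
$$L=N^-\cup_{\La^-}\Sb,\qquad Y=X^-\cup_{\La^-}\Sb.$$
Both are compact connected orientable $3$-manifolds with boundary $\La^+$. By \eqref{mu}, local systems $\Ec$ on $Y$ and $\Zc$ on $L$ define objects of $\Cc$,
$$A(\Ec)=\big(j_!(\Ec|_{X^-}),\ \Ec|_{\Sb}[-1]\big),\qquad B(\Zc)=\big(i_*(\Zc|_{K^-}),\ \Zc|_{\Sb}\big).$$
Morphism complexes in $\Cc$ are homotopy fiber products. Using the Mayer--Vietoris sequence for the first formula and $\Hom(j_!V,i_*Z)=0$ for the second, we get
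\begin{align}
H^n\Hom\big(B(\Zc),B(\Zc')\big)&=H^n\big(L;\mathcal{H}om(\Zc,\Zc')\big),\label{BB}\\
H^n\Hom\big(A(\Ec),B(\Zc)\big)&=H^{n+1}\big(\Sb,\La^-;\mathcal{H}om(\Ec,\Zc)\big).\label{AB}
\end{align}
The manifold $\Sb$ is connected and both of its ends are non-empty. It is therefore obtained from a collar of $\La^-$ by attaching handles of index $1$ and $2$ only. Consequently the group \eqref{AB} vanishes unless $n\in\{0,1\}$.

\section{Topology of the cobordism}\label{sectop}

\subsection{A vanishing result}
In this subsection $\kk$ is any admissible field. For $t\in\kk^\times$, let $\kk_t$ be the local system of rank one on $K^+$ with monodromy $t$.

\begin{lem}\label{imageB}
\begin{enumerate}
\item For every local system $\Zc$ on $L$ we have $\Phi B(\Zc)\simeq i_*Z'[d]$, where $Z'$ is the local system on $K^+$ whose monodromy is that of $\Zc\otimes\chi$ along $l^+$.
\item The class of $m^+$ has finite order in $H_1(L;\Z)$.
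\item For every $t\in\kk^\times$ there is a local system $\Zc$ of rank one with $\Phi B(\Zc)\simeq i_*\kk_t[d]$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{properties}, the stalk of $\Phi B(\Zc)$ at $\infty$ vanishes. This sheaf is locally constant on the connected set $S^3\setminus K^+$, so it has the form $i_*Z'[d]$. By \eqref{mu} and \eqref{properties} we have $p^*Z'\simeq\Zc|_{\La^+}\otimes\chi$, which proves (1).

The meridian $m^+$ acts trivially on $p^*Z'$. Taking $\Zc=\kk$, we see that it acts trivially on $\chi$. It therefore acts trivially on every $\Zc$. In particular $m^+$ is killed by all characters $H_1(L;\Z)\to\kk^\times$. As $\kk^\times$ has elements of arbitrarily large order, this proves (2).

The image of $H_1(\partial L;\Q)$ in $H_1(L;\Q)$ has dimension one, by Poincar\'e duality. So $l^+$ has infinite order in $H_1(L;\Z)$. The group $\kk^\times$ is divisible, hence a character of $H_1(L;\Z)$ can take any prescribed value on $l^+$. Now (3) follows from (1).
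\end{proof}

\begin{prop}\label{vanishing}
We have $d=0$. Moreover $H^*(\Sb,\La^-;\Ec)=0$ for every local system $\Ec$ of finite rank on $Y$.
\end{prop}

\begin{proof}
Let $\Ec$ have finite rank $r>0$, and set $F=\Phi A(\Ec)$ and $Z=i^*F$. By \eqref{properties}, the stalks of $F$ away from $K^+$ are $\kk^r$, and the stalks of $\mu(F)$ are $\kk^r[d-1]$. For $x\in K^+$, the triangle \eqref{triangle} thus gives an exact triangle
\begin{equation}\label{stalk}
Z_x\longrightarrow\kk^r\longrightarrow\kk^r[d]\longrightarrow Z_x[1].
\end{equation}
In particular, $Z_x$ has finite-dimensional total cohomology.

We claim that $Z$ is concentrated in degree $-d$. The ring $\kk[\pi_1(K^+)]$ is a principal ideal domain, so $Z$ is the direct sum of its shifted cohomology sheaves $\mathcal H^q(Z)[-q]$. Suppose that $\mathcal H^q(Z)\neq0$, and let $t$ be an eigenvalue of its monodromy. Then $\mathrm{Ext}^0(\mathcal H^q(Z),\kk_t)$ and $\mathrm{Ext}^1(\mathcal H^q(Z),\kk_t)$ are both non-zero. Hence the complex
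$$\Hom(F,i_*\kk_t[d])=\Hom(Z,\kk_t)[d]$$
has non-zero cohomology in degrees $-q-d$ and $-q-d+1$. By Lemma \ref{imageB}(3) and full faithfulness, this complex is $\Hom(A(\Ec),B(\Zc))$ for some local system $\Zc$. Its cohomology lies in degrees $0$ and $1$, by \eqref{AB}. So $q=-d$, as claimed.

If $d\neq0$, the middle map of \eqref{stalk} vanishes on cohomology. Then $H^0(Z_x)$ surjects onto $\kk^r$, which contradicts the claim. Hence $d=0$, and \eqref{stalk} gives an exact sequence
$$0\longrightarrow H^0(Z_x)\longrightarrow\kk^r\longrightarrow\kk^r\longrightarrow H^1(Z_x)=0.$$
A surjective endomorphism of $\kk^r$ is injective, so $Z=0$.

It follows that there are no morphisms, in any degree, from $F$ to a sheaf supported on $K^+$. In particular $\Hom(A(\Ec),B(\kk))=0$. By \eqref{AB}, this says that $H^*(\Sb,\La^-;\Ec^\vee)=0$. Replacing $\Ec$ by its dual finishes the proof.
\end{proof}

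\subsection{Proof of Theorem \ref{topology}}
We use the admissible field $\kk=\overline{\F}_2$, and we set $G=\pi_1(Y)$.

\medskip
\noindent\textit{Step 1: $\pi^-$ surjects onto every finite quotient of $G$.}
Let $Q$ be such a quotient, and let $\Ec=\kk[Q]$ be the corresponding local system on $Y$. By excision and Proposition \ref{vanishing} we have $H^*(Y,X^-;\Ec)=0$. So $H^0(X^-;\Ec)\simeq H^0(Y;\Ec)$ has dimension one. This dimension is the index in $Q$ of the image of $\pi^-$.

\medskip
\noindent\textit{Step 2: $H_*(\Sb,\La^-;\Z)=0$.}
The group $H_1(\Sb,\La^-;\Z)=H_1(Y,X^-;\Z)$ is the cokernel of $H_1(X^-)\to H_1(Y)$. It is finitely generated and, by Step 1, it has no non-trivial finite quotient. So it vanishes. The pair $(\Sb,\La^-)$ has Euler characteristic zero, hence it has as many $2$-handles as $1$-handles. Its cellular differential is a surjection between free abelian groups of the same rank, and is therefore an isomorphism.

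\medskip
\noindent\textit{Step 3: the map $\pi^-\to G$ is an isomorphism.}
By Step 2, abelianization defines a retraction $\pi_1(\Sb)\to H_1(\Sb)\simeq\pi_1(\La^-)$. By van Kampen's theorem it extends to a retraction $\rho\colon G\to\pi^-$. In particular we may view $\pi^-$ as a subgroup of $G$. Suppose that $g\neq1$ lies in $\ker\rho$. By (T3) there is a homomorphism $q\colon G\to Q$ to a finite group with $q(g)\neq1$. The homomorphism $(q,q\circ\rho)\colon G\to Q\times Q$ maps $\pi^-$ into the diagonal, and it maps $g$ outside the diagonal. This contradicts Step 1. So $\rho$ is injective, which proves the assertion.

\medskip
\noindent\textit{Step 4: the case where $K^-$ is non-trivial.}
The group $\pi_1(\La^-)$ injects into $\pi^-$ by the loop theorem, and into $\pi_1(\Sb)$ by Step 2. So $G$ is an amalgamated product, in which $\pi^-\cap\pi_1(\Sb)=\pi_1(\La^-)$. Step 3 gives $\pi_1(\Sb)=\pi_1(\La^-)$, and $\Sb\simeq T^2\times[0,1]$ by (T3).

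\medskip
\noindent\textit{Step 5: the case where $K^-$ is trivial.}
Here $G\simeq\Z$ by Step 3, so $Y$ is a solid torus. We show that $L$ is also a solid torus. Let $Q$ be a finite quotient of $\pi_1(L)$ and let $\Zc=\kk[Q]$. By \eqref{BB}, full faithfulness and Lemma \ref{imageB}(1),
$$\kk=H^0(L;\Zc)\simeq H^0\Hom\big(\Phi B(\kk),\Phi B(\Zc)\big)\simeq\{z\in\kk[Q]\mid l^+z=z\}.$$
So $l^+$ generates $Q$. All finite quotients of $\pi_1(L)$ are thus cyclic, and $\pi_1(L)$ is abelian by residual finiteness. By Step 2 we have $H_1(L)\simeq H_1(N^-)\simeq\Z$. Hence $L$ is a solid torus, in which the core $K^-$ of $N^-$ has winding number $\pm1$.

The exterior of this knot in $L$ is $\Sb$. Since $X^-$ is a solid torus with meridian $l^-$, the solid torus $Y$ is obtained from $L$ by a non-trivial surgery on $K^-$. By (T4), $K^-$ is isotopic to the core of $L$. So $\Sb\simeq T^2\times[0,1]$ in this case as well.\qed

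\section{The induced homomorphism of knot groups}\label{secacy}

In this section $\Sigma$ is a concordance and $\kk=\C$. The Maslov class of $\Sigma$ vanishes because that of $\La^-$ does. A product structure on $\Sb$ gives a diffeomorphism $h\colon\La^+\to\La^-$, and the projection $\Cc\to\Sh_{K^-}$ is an equivalence. We thus have a fully faithful functor $\Phi\colon\Sh_{K^-}\to\Sh_{K^+}$. By \eqref{properties} and Proposition \ref{vanishing}, it satisfies
\begin{equation}\label{conc}
\mu(\Phi F)\simeq h^*\mu(F)\otimes\chi,\qquad(\Phi F)_\infty\simeq F_\infty.
\end{equation}

\subsection{A functor between local systems}

\begin{lem}\label{orientation}
We have $h_*m^+=\pm m^-$. Moreover $h$ preserves orientations, when $\La^\pm$ is oriented as the boundary of $N^\pm$.
\end{lem}

\begin{proof}
The manifold $L$ is the solid torus $N^-$ with a collar attached. By Lemma \ref{imageB}(2), the primitive class $h_*m^+$ vanishes in $H_1(N^-)$. So it equals $\pm m^-$.

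By (M3), the microsheaf $\Lc_K$ orients $\La_K$ for every knot $K$. Any two knots have tubular neighborhoods which are related by an orientation-preserving diffeomorphism. Hence this orientation agrees with that of $\partial N_K$ up to a sign which does not depend on $K$. Likewise $\Lc$ orients $\Sigma$. Since $d=0$, this orientation restricts on the two cylindrical ends to the orientations given by $\Lc_{K^-}$ and $\Lc_{K^+}$. So $h$ preserves orientations.
\end{proof}

\begin{lem}\label{psi}
There is a fully faithful functor $\Psi\colon\Loc(X^-)\to\Loc(X^+)$ with a natural isomorphism
\begin{equation}\label{boundary}
(\Psi V)|_{\partial X^+}\simeq h^*(V|_{\partial X^-})\otimes\chi.
\end{equation}
\end{lem}

\begin{proof}
Let $Z\in\Loc(K^-)$. By \eqref{mu} and \eqref{conc} we have $\Phi(i_*Z)\simeq i_*Z'$, with $p^*Z'\simeq h^*p^*Z\otimes\chi$. If $s\colon K^+\to\La^+$ is a section of $p$, then
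$$Z'\simeq(p\circ h\circ s)^*Z\otimes s^*\chi.$$
The map $p\circ h\circ s\colon K^+\to K^-$ has degree $\pm1$, because $h_*m^+=\pm m^-$. So every object of $\Loc(K^+)$ occurs as $Z'$ for some $Z$.

Now let $V\in\Loc(X^-)$. By full faithfulness,
$$\Hom\big(i^*\Phi(j_!V),Z'\big)=\Hom\big(\Phi(j_!V),\Phi(i_*Z)\big)=\Hom(j_!V,i_*Z)=0$$
for every $Z'$. Choosing $Z'=i^*\Phi(j_!V)$ shows that this object vanishes. Thus $\Phi(j_!V)\simeq j_!\Psi V$, where $\Psi=j^*\Phi j_!$. The functor $\Psi$ is fully faithful because $\Phi$ and $j_!$ are. The isomorphism \eqref{boundary} follows from \eqref{mu} and \eqref{conc}.
\end{proof}

\subsection{Proof of Theorem \ref{acyclic}}
Choose a base point $y\in\partial X^+$, and use $h(y)$ as the base point of $X^-$. We identify local systems on $X^\pm$ with $\C[\pi^\pm]$-modules.

\medskip
\noindent\textit{Step 1: definition of $f$.}
By \eqref{boundary}, the functor $\Psi$ sends local systems to local systems and preserves their fibers at the base points. So each $g\in\pi^+$ acts on the underlying vector space of every $\C[\pi^-]$-module, naturally in the module. By Yoneda's lemma, it acts as multiplication by a unique unit of $\C[\pi^-]$. By (T1) this unit has the form $c(g)f(g)$, with $c(g)\in\C^\times$ and $f(g)\in\pi^-$. The maps $c$ and $f$ are homomorphisms, and
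$$\Psi V\simeq f^*V\otimes c$$
for every local system $V$.

\medskip
\noindent\textit{Step 2: meridian and longitude.}
By \eqref{boundary}, an element $g\in\pi_1(\partial X^+)$ acts as $\chi(g)h_*(g)$. So $f(g)=h_*(g)$ in $\pi^-$. The longitude $l^+$ is a product of commutators in $\pi^+$, hence the primitive class $h_*l^+$ is null-homologous in $X^-$. Therefore $h_*l^+=\pm l^-$. By Lemma \ref{orientation}, $h_*$ sends $(m^+,l^+)$ to $(m^-,l^-)$ or to $(-m^-,-l^-)$. After reversing $K^-$ in the second case, $f$ preserves meridian and longitude.

\medskip
\noindent\textit{Step 3: $f$ is onto, and its kernel is acyclic over $\C$.}
We apply full faithfulness to the pair $(\C,V)$. The character $c$ cancels and the exteriors are aspherical, so
\begin{equation}\label{cohomology}
H^n(\pi^-;V)\simeq H^n(\pi^+;f^*V)
\end{equation}
for all $n$ and all $\C[\pi^-]$-modules $V$. Let $V$ be the module of all functions $\pi^-\to\C$. It is coinduced from the trivial group. So the left side of \eqref{cohomology} is $\C$ for $n=0$ and vanishes for $n\geq1$.

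For $n=0$, the right side is the space of functions on the cosets of $f(\pi^+)$. Hence $f$ is onto. Set $N=\ker f$. The module $f^*V$ is then coinduced from the trivial $N$-module $\C$, and Shapiro's lemma gives $H^n(N;\C)=0$ for $n\geq1$. In other words, $H_n(N;\Z)$ is a torsion group for $n\geq1$.

\medskip
\noindent\textit{Step 4: the kernel is acyclic over $\Z$.}
Replace $X^+$ by a homotopy equivalent finite $2$-complex. The homology of $N$ is that of the cover of this complex with deck group $\pi^-$. So $H_n(N;\Z)=0$ for $n\geq3$. The group $H_2(N;\Z)$ is torsion-free, and it vanishes by Step 3.

Let $p$ be a prime. Since $H_2(X^+;\F_p)=0$, the cellular differential $\partial_2$ is injective with coefficients in $\F_p$. By (T1) it is also injective with coefficients in $\F_p[\pi^-]$, that is, $H_2(N;\F_p)=0$. By the universal coefficient theorem, $H_1(N;\Z)$ has no $p$-torsion. This holds for every $p$, so the torsion group $H_1(N;\Z)$ vanishes.\qed

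\section{Rigidity of the knot type}\label{secrig}

\subsection{Proof of Theorem \ref{rigid}}
The next lemma follows the approach of Mayland and Murasugi \cite{MM}, who studied the commutator subgroup of a knot group through its lower central series and its splitting along a Seifert surface.

\begin{lem}\label{perfect}
Suppose that $K$ has a free Seifert surface $S$ of genus $\frac12\deg\Delta_K$. Then $\pi_K$ has no non-trivial perfect subgroup.
\end{lem}

\begin{proof}
The condition on the genus says that the Seifert matrix of $S$ has non-zero determinant. It also implies that $S$ has minimal genus, so $S$ is incompressible. Let $W$ be the result of cutting $X_K$ along $S$. We have $H_2(W)=0$ by Alexander duality. The two inclusions $S\to W$ are given on $H_1$ by the Seifert matrix and its transpose. So both are rational homology equivalences.

The infinite cyclic cover $\widetilde X$ of $X_K$ is a chain of copies of $W$ glued along copies $S_n$ of $S$. By the Mayer--Vietoris sequence, each inclusion $S_n\to\widetilde X$ is a rational homology equivalence. Let $\Gamma=\pi_1(\widetilde X)=[\pi_K,\pi_K]$. Then $\pi_1(S_n)\to\Gamma$ is bijective on $H_1(-;\Q)$, and $H_2(\Gamma;\Q)=0$. By (T5), the normal subgroup $\gamma_\omega(\Gamma)$ meets every conjugate of every $\pi_1(S_n)$ trivially.

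Let $N\subset\pi_K$ be perfect. Then $N\subset\Gamma$, and moreover $N\subset\gamma_\omega(\Gamma)$. So $N$ acts with trivial edge stabilizers on the Bass--Serre tree of the splitting of $\Gamma$ along the groups $\pi_1(S_n)$. The vertex stabilizers are subgroups of copies of the free group $\pi_1(W)$. Hence $N$ is a free product of free groups, so it is free. A perfect free group is trivial.
\end{proof}

Now let $\Sigma$ be as in Theorem \ref{rigid}. It is a concordance by Theorem \ref{topology}. The kernel of the epimorphism $f$ of Theorem \ref{acyclic} is perfect, so it is trivial by the hypothesis and Lemma \ref{perfect}. Thus $f$ is an isomorphism preserving meridian and longitude, and the knots are isotopic by (T2).\qed

\subsection{Proof of Theorem \ref{main}}
We first recall the passage from clean intersections to cobordisms, which is due to Okamoto \cite{O1}.

\begin{lem}\label{clean}
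There is a compactly supported Hamiltonian diffeomorphism $\psi$ which preserves the zero section, fixes $K'$, and is such that $\psi\varphi(L_K)$ coincides with $L_{K'}$ near $K'$.
\end{lem}

\begin{proof}
The normal form for clean intersections \cite{Po} gives a germ of symplectomorphism $g$ along $K'$ which is the identity on the zero section and maps $\varphi(L_K)$ to $L_{K'}$. Let $\delta_s$ be multiplication by $s$ in the fibers. The germs $g_s=\delta_s^{-1}g\delta_s$, for $0<s\leq1$, are symplectic and fix the zero section pointwise. They extend smoothly to $g_0=\mathrm{id}$. The closed $1$-forms generating this isotopy vanish along the zero section, so near $K'$ they have primitives which vanish on the zero section. Multiply these primitives by a cut-off function equal to $1$ near $K'$, and let $\psi$ be the time-one map of the resulting Hamiltonian.
\end{proof}

The Lagrangian $\psi\varphi(L_K)$ meets the zero section only along $K'$, and it coincides with $L_K$ outside a compact set. Hence
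$$\Sigma=\psi\varphi(L_K)\setminus K'$$
is a connected exact Lagrangian cobordism from $\La_{K'}$ to $\La_K$. Its Maslov class vanishes because that of $L_K$ does.

By Theorem \ref{topology}, the exterior of $K'$ in the solid torus $\psi\varphi(L_K)$ is a product. So $K'$ is isotopic to the core. We orient $K'$ as in Theorem \ref{acyclic}. Then $h_*l^+=l^-$, so $K'$ is homologous to $\psi\varphi(K)$ in this solid torus. Applying $\psi^{-1}$ gives (1). Part (2) follows from Theorem \ref{acyclic} and Corollary \ref{alexander}.

For (3), we check that $K$ has a free Seifert surface of genus $\frac12\deg\Delta_K$. If $K$ is fibered, a fiber is such a surface. Alternating and positive diagrams are homogeneous in the sense of Cromwell. For a homogeneous diagram, the surface given by Seifert's algorithm has genus $\frac12\deg\Delta_K$ \cite{Cr}, and surfaces given by this algorithm are free. Finally, both conditions are preserved by boundary connected sum. We conclude by Theorem \ref{rigid}.\qed

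\section{Examples}\label{examples}

\begin{ex}
Theorem \ref{main}(3) applies to all torus knots and all knots of plane curve singularities, which are fibered, and to all two-bridge knots, which are alternating. For these knots, a clean intersection remembers the oriented isotopy class. In particular it remembers the chirality.
\end{ex}

\begin{ex}
For any knots $K$ and $J$, abelianizing the group of $J$ gives an epimorphism $\pi_{K\#J}\to\pi_K$ which preserves meridian and longitude. So the existence of such epimorphisms does not prevent the summand $J$ from disappearing. By Theorem \ref{main}(2), it cannot disappear unless $\Delta_J=1$, whatever the knot $K$ is. Similarly, if $\Delta_J\neq1$ there is no Lagrangian concordance from $\La_K$ to $\La_{K\#J}$.
\end{ex}

\begin{ex}
Let $K$ be a non-trivial knot with $\Delta_K=1$, such as the Kinoshita--Terasaka knot. Its commutator subgroup is acyclic. So the abelianization $\pi_K\to\Z$ satisfies the conclusion of Theorem \ref{acyclic}, with $K^-$ the unknot. Our results do not decide whether $\varphi(L_K)$ can meet the zero section cleanly along an unknot.
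\end{ex}

\begin{rem}
The last example is a limit of the method. An object of $\Sh_K$ amounts to objects $Z\in\Loc(K)$ and $V\in\Loc(X_K)$ together with a morphism $p^*Z\to V|_{\partial X_K}$. Given any epimorphism $f$ as in Theorem \ref{acyclic}, replacing $V$ by $f^*V$ defines a fully faithful functor $\Sh_{K^-}\to\Sh_{K^+}$ which satisfies \eqref{conc}. Thus Theorem \ref{acyclic} characterizes the pairs of knots for which such a functor exists, and the remaining cases of the question require a different invariant.
\end{rem}

\end{document}
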